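\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RRh}{\widehat{\RR}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Abs}[1]{\lVert #1 \rVert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ovar}{\overline{\var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
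\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Skew Howe duality and the sharp rate of convergence]{Skew Howe duality and the sharp rate of convergence to the limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random Young diagrams in an $n\times k$ rectangle, weighted by the characters in the skew Howe dualities for $(GL_n,GL_k)$, $(SO_{2n+1},Pin_{2k})$, $(Sp_{2n},Sp_{2k})$, and $(O_{2n},SO_{2k})$.
For all $n$ and $k$ and all positive specializations, we prove that the height function of the diagram is uniformly within $\frac1\pi\log\min(n,k)+O(1)$ of an explicit curve, with absolute constants.
When $k/n$ and the empirical distributions of the parameters converge, we obtain the limit shape and prove that the constant $1/\pi$ is attained.
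In particular, the uniform distance to the limit shape in the theorem of Nazarov, Postnova, and Scrimshaw is $(2/\pi+o(1))\,n^{-1}\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite-dimensional representation defines a probability measure on the highest weights of its irreducible components, and one can ask what a typical highest weight looks like in large rank.
We consider the representations coming from skew Howe duality~\cite{Howe}.
Here a pair of classical groups $(G_1,G_2)$ of ranks $n$ and $k$ acts on an exterior algebra without multiplicities, and the components are indexed by the Young diagrams $\lambda$ in an $n\times k$ rectangle.
Evaluating the characters at positive parameters $x=(x_1,\dotsc,x_n)$ and $y=(y_1,\dotsc,y_k)$ gives the \defn{character measure}
\begin{equation}\label{eq:measure}
\mu_{n,k}(\lambda\,|\,x,y)\;\propto\;\chi^{G_1}_{\lambda}(x)\,\chi^{G_2}_{\overline{\lambda}'}(y),
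\end{equation}
where $\overline\lambda'$ is the transposed complement of $\lambda$.

For $x_i=y_j=1$, Nazarov, Postnova, and Scrimshaw~\cite[Thm.~5.1]{NPS} proved that the rescaled boundary $f_n$ of the diagram converges uniformly in probability to an explicit curve as $k/n\to c$.
The case of $GL_n$ goes back to~\cite{GTW,Joh}, and that of $SO_{2n+1}$ to~\cite{NNP}.
They found that the curve for the orthogonal and symplectic pairs is one half of the curve for $(GL_n,GL_k)$.
They also asked for the limit shapes of the general measures~\eqref{eq:measure}, which they expected to be governed by the Burgers equation~\cite[Sec.~6]{NPS}.

For $(GL_n,GL_k)$, this question was answered by Betea, Nazarov, Nikitin, and Scrimshaw~\cite{BNNS} when the parameters are sampled from piecewise $C^1$ functions.
The same measure describes a row of a weighted Aztec diamond, and laws of large numbers with random parameters were proved in that setting in~\cite{BPZ,Zog}.
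For $(Sp_{2n},Sp_{2k})$, the local fluctuations were determined by Nazarov and Selemenchuk~\cite{NS} and by Nazarov, Nikitin, and Selemenchuk~\cite{NNS}, again only for $x_i=y_j=1$.
The limit shape theorems in~\cite{NPS,BNNS} give no rate of convergence.
For related discrete models, concentration with error $n^{\varepsilon}$ is known under regularity assumptions~\cite{GH,Huang}.
For random matrices the exact answer is known: the eigenvalue counting function has maximal deviation $(1/\pi+o(1))\log n$ for the CUE~\cite{ABB} and for one-cut unitary ensembles~\cite{CFLW}; see~\cite{BLZ} for Wigner matrices.

In this paper we remove all assumptions on the specialization, treat all of the dual pairs, and find the exact rate.
Let $H$ be the height function of $\lambda$ and let $d=\min(n,k)$.
We define a deterministic function $h$ from the saddle points of one polynomial.
Theorem~\ref{thm:main} states that
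\[
\PP\Bigl(\Abs{H-h}_\infty\geq \frac{1}{\pi}\log d+C+s\Bigr)\leq e^{-2\pi s}
\]
for all $n,k,x,y$ and $s\geq0$, where $C$ is an absolute constant.
Theorem~\ref{thm:sharp} states that $\Abs{H-h}_\infty/\log n\to1/\pi$ in probability whenever $k/n$ has a finite positive limit and the empirical distributions of the parameters converge on $(0,\infty)$.
Under the same hypothesis we obtain the limit shape.
For $(GL_n,GL_k)$ its density is given by the equation of~\cite{BNNS}.
For the other pairs it is half of the $(GL_{2n},GL_{2k})$ shape with parameters $x^{\pm1},y^{\pm1}$.
As far as we know, the limit shapes with general parameters are new for the orthogonal and symplectic pairs, and the sharp rate is new for every pair, even when $x_i=y_j=1$.

The main difficulty is that the correlation kernel is not Hermitian, and that for arbitrary parameters the curve $h$ can have any number of edges and cusps.
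Our upper bound therefore uses no asymptotic expansions.
Total positivity shows that $H(t)$ is a sum of independent Bernoulli variables, as it would be for a Hermitian kernel~\cite{HKPV}.
To each of these variables we attach a rational function with only real critical points, and we study its decomposition of the half-plane into cells, as in the work of Eremenko and Gabrielov~\cite{EG}.
Classical inequalities for univalent functions then give estimates that are uniform in the parameters.
The lower bound follows the usual route for log-correlated fields~\cite{Kis,ABB,Ber,LOS}, once we have a strong Szeg\H{o} theorem on mesoscopic scales.

The sections are arranged as follows.
Section~\ref{sec:measures} describes the measures as particle systems and compares the different pairs.
Section~\ref{sec:density} constructs the curve $h$.
In Section~\ref{sec:shapes} we state the main theorems and prove the upper bound, and in Section~\ref{sec:lower} we prove the lower bound.
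Section~\ref{sec:open} contains some open problems.

We write $\HH$ for the upper half-plane, $\DD$ for the unit disc, $\RRh=\RR\cup\{\infty\}$, and $\ii=\sqrt{-1}$.
The letter $C$ denotes constants that may change from line to line.
Before Section~\ref{sec:lower} they are absolute.

\section{Character measures and total positivity}\label{sec:measures}

\subsection{Particle configurations}

Put $N=n+k$ and encode $\lambda$ by the set $A=\{\lambda_i+n-i\}_{i=1}^n\subset\{0,\dotsc,N-1\}$.
The complement $A^c$ encodes $\overline\lambda'$ in the same way.
The \defn{height function} is
\[
H(t)=\#\{a\in A\mid a\geq t\},\qquad t\in\ZZ_{\geq0},
\]
extended linearly between the integers.
The boundary of the diagram, rotated and scaled by $1/n$, is the graph of $f_n(t)=t-1+\frac2nH(nt)$.

We need the four Chebyshev families, which are monic of degree $a$ in $x+x^{-1}$:
\begin{gather*}
\mathsf T_a=x^a+x^{-a}-\delta_{a0},\qquad
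\mathsf U_a=\frac{x^{a+1}-x^{-a-1}}{x-x^{-1}},\\
\mathsf V_a=\frac{x^{a+1/2}+x^{-a-1/2}}{x^{1/2}+x^{-1/2}},\qquad
\mathsf W_a=\frac{x^{a+1/2}-x^{-a-1/2}}{x^{1/2}-x^{-1/2}}.
\end{gather*}
With $p_a,\tilde p_a$ as in Table~\ref{tab:pairs}, let $X=[p_a(x_i)]$ and $Y=[\tilde p_a(y_j)]$ have columns indexed by $0\leq a<N$.
By the Weyl character formula, the measure~\eqref{eq:measure} is
\[
\PP(A)\propto\det X_A\,\det Y_{A^c}.
\]
As in~\cite{NPS}, two highest weights of an even orthogonal group that differ in the sign of the last coordinate give the same diagram.
Type $B'$ is type $B$ with the two groups exchanged.

\begin{table}[h]
\[
\begin{array}{cccccc}
\toprule
\text{type} & A & B & B' & C & D\\ \midrule
G_1 & GL_n & SO_{2n+1} & Pin_{2n} & Sp_{2n} & O_{2n}\\
G_2 & GL_k & Pin_{2k} & SO_{2k+1} & Sp_{2k} & SO_{2k}\\ \midrule
(p_a,\tilde p_a) & (x^a,y^a) & (\mathsf W_a,\mathsf V_a) & (\mathsf V_a,\mathsf W_a) & (\mathsf U_a,\mathsf U_a) & (\mathsf T_a,\mathsf T_a)\\ \bottomrule
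\end{array}
\]
\caption{The dual pairs and their polynomials.}\label{tab:pairs}
\end{table}

The measure and the function $h$ defined below are continuous in $(x,y)$.
Hence in all proofs we may assume $x_1<\dots<x_n$ and $y_1<\dots<y_k$, and outside type $A$ also $x_1,y_1>1$.
Since characters are positive, all maximal minors of $X$ and $Y$ are then positive.

Let $Z=[(-1)^a\tilde p_a(y_j)]$ and $\sM=\binom{X}{Z}$.
All terms in the Laplace expansion of $\det\sM$ along the rows of $X$ have the same sign.
Therefore $\PP(A)=\det\sM_{[n],A}\det(\sM^{-1})_{A,[n]}$, where $[n]=\{1,\dotsc,n\}$, and
\begin{equation}\label{eq:gen}
\EE\prod_{a\in A}s_a=\frac{1}{\det\sM}\det\binom{X\diag(s_a)}{Z}=\det\bigl(1+\diag(s_a-1)K\bigr).
\end{equation}
Here $K(a,b)=\sum_{i\leq n}\sM_{ia}(\sM^{-1})_{bi}$ is the projection onto the row space of $X$ along that of $Z$.
In type $A$ the matrix $\sM$ is a Vandermonde matrix, so
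\begin{equation}\label{eq:kernel}
K(a,b)=\sum_{i=1}^n x_i^a\,[z^b]\frac{P(z)}{(z-x_i)P'(x_i)},
\qquad P(z)=\prod_{i=1}^n(z-x_i)\prod_{j=1}^k(z+y_j).
\end{equation}

\subsection{Sign changes}

For a nonzero $v\in\RR^N$, let $\var(v)$ be its number of sign changes with the zeros deleted.
Let $\ovar(v)$ be the largest number of sign changes when the zeros are given arbitrary signs.
Then $\var(v)+\ovar\bigl(((-1)^av_a)_a\bigr)=N-1$.
We use two classical facts~\cite{GK,Pinkus}.
If an $n\times N$ matrix $X$ has positive maximal minors, then $\ovar(cX)\leq n-1$ for every real $c\neq0$.
If all of its minors are positive, as in type $A$, then $\ovar(cX)\leq\var(c)$.

\begin{lemma}\label{lem:LY}
In every type, if $g\colon\{0,\dotsc,N-1\}\to\CC$ satisfies $\sum_a\abs{\Im g(a+1)-\Im g(a)}<\pi$, then $\EE\exp\sum_{a\in A}g(a)\neq0$.
\end{lemma}

\begin{proof}
Otherwise~\eqref{eq:gen} gives nonzero complex vectors $v$ and $w$ in the row spaces of $X$ and $Z$ with $w_a=e^{g(a)}v_a$.
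For almost every $\phi$,
\[
\var\bigl(\Re(e^{\ii\phi}v)\bigr)\leq n-1,\qquad \var\bigl(\Re(e^{\ii\phi}w)\bigr)\geq N-1-(k-1)=n.
\]
The average of $\var(\Re(e^{\ii\phi}v))$ over $\phi$ is $1/\pi$ times the sum of the angles, taken in $[0,\pi]$, between consecutive nonzero entries of $v$.
The same holds for $w$.
The two sums of angles thus differ by at least $\pi$, but they differ by at most the total variation of $\Im g$.
\end{proof}

The variable $H(t)$ takes every value from $H_-=\max(0,n-t)$ to $H_+=\min(n,N-t)$.
Lemma~\ref{lem:LY}, with $g$ a step function, gives numbers $0<\sigma_{H_-}\leq\dots\leq\sigma_{H_+-1}$ such that
\begin{equation}\label{eq:bernoulli}
\EE\,s^{H(t)}=s^{H_-}\prod_{m=H_-}^{H_+-1}\frac{s+\sigma_m}{1+\sigma_m}.
\end{equation}

At positive arguments, Schur polynomials satisfy $s_{\lambda\cup\kappa}s_{\lambda\cap\kappa}\geq s_\lambda s_\kappa$~\cite{LPP}.
Hence the measure of type $A$ satisfies the FKG inequality~\cite{FKG}: increasing functions of $\lambda$ are nonnegatively correlated.

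\subsection{Comparing the dual pairs}

\begin{lemma}\label{lem:coupling}
For given $x$ and $y$, the measures of types $B$, $B'$, $C$, and $D$ can be coupled so that their height functions differ by at most $3$ everywhere.
\end{lemma}

\begin{proof}
Let $E$ be the upper bidiagonal matrix with both diagonals equal to $1$.
For $a\geq1$,
\[
\mathsf U_a+\mathsf U_{a-1}=\mathsf W_a,\qquad \mathsf U_a-\mathsf U_{a-1}=\mathsf V_a,\qquad \mathsf V_a+\mathsf V_{a-1}=\mathsf W_a-\mathsf W_{a-1}=\mathsf T_a.
\]
So $\sM\mapsto\sM'=\sM E$ takes type $C$ to type $B$, and type $B'$ to type $D$.
The weights $\det\sM_{[n],A}\det E_{A,A'}\det(\sM'^{-1})_{A',[n]}$ are nonnegative, and by the Cauchy--Binet formula they define a coupling of the two measures.
The minor $\det E_{A,A'}$ vanishes unless each particle moves by $0$ or $1$, so the heights differ by at most $1$.
Exchanging $(x,A)$ with $(y,A^c)$ couples type $C$ with type $B'$ in the same way.
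\end{proof}

The \defn{doubled system} is the measure of type $A$ with the $2n+2k$ parameters $x_i^{\pm1}$ and $y_j^{\pm1}$.
We denote its kernel and height function by $\widehat K$ and $\widehat H$.
The next splitting was used in~\cite{NNS} for $x_i=y_j=1$.

\begin{lemma}\label{lem:fold}
The kernel of type $B$ is $\widehat K(N+a,N+b)-\widehat K(N+a,N-1-b)$.
Moreover, for $\theta\in\RR$ and integers $0\leq t\leq N$, the height functions of types $B$ and $B'$ satisfy
\[
\EE e^{\theta H_B(t)}\,\EE e^{\theta H_{B'}(t)}\leq\bigl(\EE e^{\theta\widehat H(N+t)}\bigr)^2.
\]
\end{lemma}

\begin{proof}
The reflection $a\mapsto2N-1-a$ preserves both row spaces of the doubled system, so it commutes with $\widehat K$.
Restricted to $a\geq N$, the odd vectors in these spaces form the row spaces of type $B$, and the even vectors form those of type $B'$.
This gives the kernel.
By~\eqref{eq:gen}, it also shows that the left side of the inequality equals $\EE e^{\theta(N_1+N_2)}$, where $N_1=\widehat H(N+t)$ and $N_2=2n-\widehat H(N-t)$.
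These variables have the same law, while $N_1$ increases and $N_2$ decreases with $\lambda$.
Now apply the FKG inequality.
\end{proof}

\section{The limit density}\label{sec:density}

Let $\nu$ be a measure on $\RR\setminus\{0\}$ of mass $0<\abs\nu<\infty$, and put
\[
U_\nu(z)=\int\log\frac{\abs{z-u}}{1+\abs u}\,\nu(du),\qquad T(z)=\int\frac{z}{z-u}\,\nu(du).
\]
Since $\abs{re^{\ii\phi}-u}^2=r^2+u^2-2ru\cos\phi$, the function $U_\nu(re^{\ii\phi})$ is strictly concave in $\cos\phi$.
Let $\phi(r)\in[0,\pi]$ be its unique maximizer and $M(r)$ its maximum.
As $U_\nu$ is subharmonic, $M$ is convex in $\log r$.
It is strictly convex: otherwise some $U_\nu-t\log\abs z$ would have an interior maximum in an annulus and be constant there, contradicting the strict concavity.
By dominated convergence, $M(r)/\log r$ tends to $0$ as $r\to0$ and to $\abs\nu$ as $r\to\infty$.
So for $0<t<\abs\nu$ the function $M(r)-t\log r$ has a unique minimizer $r(t)$.
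We define
\[
z_\nu(t)=r(t)e^{\ii\phi(r(t))},\qquad\rho_\nu(t)=\frac1\pi\arg z_\nu(t),\qquad h_\nu(t)=\int_t^{\abs\nu}\rho_\nu(s)\,ds,
\]
and $h_\nu(t)=0$ for $t\geq\abs\nu$.
All arguments are taken in $[0,\pi]$.

\begin{lemma}\label{lem:saddle}
Let $0<t<\abs\nu$.
\begin{enumerate}
\item If $t_j\to t$ and $U_{\nu_j}\to U_\nu$ locally uniformly on $\HH$, then $z_{\nu_j}(t_j)\to z_\nu(t)$. This applies when $\nu_j\to\nu$ weakly.
\item A point $z\in\HH$ satisfies $T(z)=t$ if and only if $z=z_\nu(t)$. In that case $\Re\bigl(zT'(z)\bigr)>0$.
\item If $\nu$ has finite support, then $h_\nu(0)=\nu(\RR_{>0})$, and at $z=z_\nu(t)$ we have
\begin{equation}\label{eq:h}
\pi h_\nu(t)=\int\arg(z-u)\,\nu(du)-t\arg z.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose concave functions on $[-1,1]$ converge in the interior to a strictly concave one.
Then their maxima and maximizers converge.
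Apply this in the variable $\cos\phi$, and then apply the analogous fact for convex functions in the variable $\log r$.

(2) We have $T=r\partial_rU_\nu-\ii\partial_\phi U_\nu$.
By concavity, $z\in\HH$ is the maximizer on its circle exactly when $T(z)$ is real.
In that case $rM'(r)=T(z)$, because the maximizer is unique, and $\Re(zT')=-\partial_\phi^2U_\nu>0$.
Convexity of $M$ finishes the proof.

(3) Now $U_\nu$ is smooth at every maximizer, so $T(z_\nu(t))=t$ for all $t$, and $z_\nu$ is continuous and piecewise analytic.
Hence the right side of~\eqref{eq:h} has derivative $-\arg z_\nu(t)$.
As $t\to\abs\nu$ we have $r(t)\to\infty$, and the right side tends to $0$.
As $t\to0$ we have $r(t)\to0$, and it tends to $\pi\nu(\RR_{>0})$.
\end{proof}

Replacing $u$ by $-u$ replaces $\rho_\nu$ by $1-\rho_\nu$.
If $\nu$ is invariant under $u\mapsto1/u$, then $U_\nu(1/\bar z)=U_\nu(z)-\abs\nu\log\abs z$, and so $\rho_\nu(\abs\nu-t)=\rho_\nu(t)$.

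To the measure~\eqref{eq:measure} we attach $\nu$ and $h$ by
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu&=\sum_i\delta_{x_i}+\sum_j\delta_{-y_j}, & h(t)&=h_\nu(t) &&\text{in type }A,\\
\nu&=\sum_i(\delta_{x_i}+\delta_{1/x_i})+\sum_j(\delta_{-y_j}+\delta_{-1/y_j}), & h(t)&=h_\nu(N+t) &&\text{otherwise}.
\end{aligned}
\end{equation}
In all types $\rho=-h'$ takes values in $[0,1]$, $h(0)=n$, and $h(N)=0$.
In particular $H_-\leq h(t)\leq H_+$.

\section{Limit shapes of Young diagrams}\label{sec:shapes}

Recall that $d=\min(n,k)$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property.
For every pair in Table~\ref{tab:pairs}, all $n,k\geq1$, all positive $x$ and $y$, all integers $0\leq t\leq N$, and all $\theta\in\RR$,
\begin{equation}\label{eq:subgauss}
\EE e^{\theta(H(t)-h(t))}\leq\exp\Bigl(C\abs\theta+\frac{\theta^2}{4\pi^2}\log(Cd)\Bigr).
\end{equation}
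Moreover, for all $s\geq0$,
\begin{equation}\label{eq:tail}
\PP\Bigl(\Abs{H-h}_\infty\geq\frac1\pi\log d+C+s\Bigr)\leq e^{-2\pi s}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:sharp}
Fix a pair in Table~\ref{tab:pairs}.
Let $n\to\infty$ and $k/n\to c\in(0,\infty)$, and let the parameters depend on $n$ so that $\frac1n\sum_i\delta_{x_i}$ and $\frac1k\sum_j\delta_{y_j}$ converge weakly to probability measures on $(0,\infty)$.
Put $\nu_\infty=\lim\nu/n$.
Then $f_n$ converges uniformly in probability to
\[
f(t)=\begin{cases}t-1+2h_{\nu_\infty}(t)&\text{in type }A,\\ t-1+2h_{\nu_\infty}(1+c+t)&\text{otherwise}.\end{cases}
\]
Furthermore, in probability,
\begin{equation}\label{eq:sharp}
\frac{\Abs{H-h}_\infty}{\log n}\longrightarrow\frac1\pi.
\end{equation}
\end{thm}

Since $h_\nu(nt)=nh_{\nu/n}(t)$, the convergence of $f_n$ follows from~\eqref{eq:tail} and Lemma~\ref{lem:saddle}(1).
The upper bound in~\eqref{eq:sharp} is also contained in~\eqref{eq:tail}.
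The lower bound is proved in Section~\ref{sec:lower}.

\begin{cor}\label{cor:dimension}
Let $x_i=y_j=1$ and $k=cn+O(1)$.
Then for every pair, $\frac{n}{\log n}\Abs{f_n-f}_\infty\to\frac2\pi$ in probability.
\end{cor}

\begin{proof}
For $\nu=\delta_1+c\delta_{-1}$, differentiating~\eqref{eq:h} in $c$ gives $\arg(z+1)$, so $h_\nu$ is $1$-Lipschitz in $c$.
Hence $\Abs{f_n-f}_\infty=\frac2n\Abs{H-h}_\infty+O(1/n)$.
\end{proof}

For this $\nu$ the equation $T(z)=t$ is quadratic.
It gives $\rho_\nu(t)=\frac1\pi\arccos\frac{c-1}{2\sqrt{t(c+1-t)}}$ for $\abs{t-\frac{c+1}2}<\sqrt c$, so $f$ is the curve of~\cite[Thm.~5.1]{NPS}.

\begin{remark}
Let $x_i=\mathsf x(i/n)$ and $y_j=\mathsf y(j/n)$ for continuous positive functions $\mathsf x$ and $\mathsf y$.
Let $z(t,c)$ be the saddle point that gives the limit density at $t$.
Where $z\in\HH$, differentiating the equation of Lemma~\ref{lem:saddle}(2) gives $\partial_cz+v\,\partial_tz=0$, with
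\[
v=\frac{z}{z+\mathsf y(c)}\quad\text{in type }A,\qquad v=\frac{z-z^{-1}}{z+z^{-1}+\mathsf y(c)+\mathsf y(c)^{-1}}\quad\text{otherwise}.
\]
This is a complex Burgers equation (\textit{cf.}~\cite{KO}), as anticipated in~\cite[Sec.~6]{NPS}.
\end{remark}

We prove Theorem~\ref{thm:main} for $(GL_n,GL_k)$ in Sections~\ref{sec:mean}--\ref{sec:GL}, and for the other pairs in Section~\ref{sec:BCD}.
Until then we work in type $A$, fix an integer $0<t<N$, and write $H=H(t)$ and $h=h(t)$.
We put
\[
F(z)=P(z)z^{-t},\qquad S(z)=\sum_i\log(z-x_i)+\sum_j\log(z+y_j)-t\log z\qquad(z\in\HH).
\]
The results on univalent functions that we quote can be found in~\cite{Duren}.

\subsection{The expected height}\label{sec:mean}

\begin{prop}\label{prop:mean}
Suppose $h\in\ZZ+\frac12$.
Then there is an arc $\Gamma$ in $\HH$ from $0$ to $\infty$ on which $\Im S=\pi h$, and $\abs{\EE H-h}\leq\frac14$.
\end{prop}

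\begin{proof}
By~\eqref{eq:h}, the point $z_0=z_\nu(t)$ is not real and $F(z_0)$ is purely imaginary.
By Lemma~\ref{lem:saddle}(2), it is the only critical point of $F$ in $\HH$, and it is simple.
Let $\Omega$ be the component of $\HH\setminus F^{-1}(\RRh)$ containing $z_0$.
Then $F$ maps $\Omega$ properly onto a half-plane.
By the Riemann--Hurwitz formula, the degree is $2$ and $\Omega$ is simply connected.
So there is a conformal map $\psi\colon\DD\to\Omega$ with
\[
F(\psi(\zeta))=F(z_0)\frac{1-\zeta^2}{1+\zeta^2}.
\]
It is algebraic, and hence extends continuously to $\overline\DD$ as a map to the sphere.

Put $\Gamma=\psi([-\ii,\ii])$ and $\gamma=\psi([-1,1])$.
We have $\Im S=\pi h$ on $\Gamma$, and the ends of $\Gamma$ are poles of $F$.
A level set of $\Im S$ has at most one branch at $0$ and at most one at $\infty$.
So $\Gamma$ joins $0$ to $\infty$, and we orient it in this direction.
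The arc $\gamma$ crosses $\Gamma$ once and ends at roots of $P$.
Thus $\gamma\cup\bar\gamma$ is a Jordan curve around $0$.

Let $F_+$ be the polynomial part of $F$.
Summing~\eqref{eq:kernel} over $a=b\geq t$ gives $\EE H=\sum_iF_+'(x_i)/F'(x_i)$.
This is the sum of the residues of $F_+'/F$ between $\bar\Gamma$ and $\Gamma$.
At infinity $F_+'/F\sim(N-t)/w$, and the region has opening angle $2\pi h/(N-t)$.
Therefore
\[
\EE H-h=-\frac1\pi\Im\int_\Gamma\frac{F_+'(w)}{F(w)}\,dw.
\]
The Cauchy integral of $F$ over $\gamma\cup\bar\gamma$ equals $F_+$ inside the curve and $F_+-F$ outside.
Since $dF/F$ is real along $\Gamma$, we obtain
\[
\EE H-h=\frac1{2\pi^2}\Re\int_\Gamma\frac{dw}{F(w)}\oint_{\gamma\cup\bar\gamma}\frac{F(z)\,dz}{(z-w)^2}.
\]

Write $w=\psi(\ii b)$ and $z=\psi(a)$ or $z=\overline{\psi(a)}$, with $a,b\in(-1,1)$.
Then $\abs{F(z)/F(w)}=\frac{1-a^2}{1+a^2}\cdot\frac{1-b^2}{1+b^2}$.
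The Grunsky inequalities and the Schwarz--Pick lemma show, respectively, that
\[
\left|\frac{\psi'(a)\psi'(\ii b)}{(\psi(a)-\psi(\ii b))^2}-\frac1{(a-\ii b)^2}\right|
\qquad\text{and}\qquad
\frac{\abs{\psi'(a)\psi'(\ii b)}}{\abs{\overline{\psi(a)}-\psi(\ii b)}^2}
\]
are both at most $(1-a^2)^{-1}(1-b^2)^{-1}$.
The term $(a-\ii b)^{-2}$ contributes a purely imaginary number, because $\int_{-1}^1\frac{1-a^2}{1+a^2}(a-\ii b)^{-2}\,da$ is real.
Each of the other two terms contributes at most $\bigl(\int_{-1}^1\frac{da}{1+a^2}\bigr)^2=\pi^2/4$ to the double integral.
\end{proof}

\subsection{Rational functions with real critical points}\label{sec:rational}

Fix $H_-\leq m<H_+$, and let $\sigma=\sigma_m$ be as in~\eqref{eq:bernoulli}.
In this subsection $h$ is arbitrary.

\begin{lemma}\label{lem:phi}
There is a real rational function $\varphi$ of degree $N-1$, depending continuously on $(x,y)$, with all its critical points in $\RRh$ and with the following properties.
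It has simple zeros at the $x_i$ and simple poles at the $-y_j$.
It takes the value $-1$ at $0$ with multiplicity $t$, and the value $\sigma$ at $\infty$ with multiplicity $N-t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gen}, there are nonzero real vectors $v=cX$ and $w=c'Z$ with $w_a=v_a$ for $a<t$ and $w_a=-\sigma v_a$ for $a\geq t$.
We have
\[
n\leq N-1-\var(c')\leq\var(w)\leq\var(v)+1\leq\var(c)+1\leq n.
\]
So the entries of $c$ are nonzero and alternate in sign, and the same holds for $c'$.
As this is true of every solution, $(c,c')$ is unique up to a scalar, and hence continuous in $(x,y)$ up to a scalar.

Define polynomials of degree less than $N$ by
\[
q_1=P(z)\sum_i\frac{c_ix_i^t}{z-x_i},\qquad q_2=P(z)\sum_j\frac{c_j'(-y_j)^t}{z+y_j}.
\]
The first sum expands as $-\sum_{a<t}v_az^{t-1-a}$ at $0$ and as $\sum_{a\geq t}v_az^{t-1-a}$ at $\infty$, where $v_a=\sum_ic_ix_i^a$ for all $a\in\ZZ$.
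The second sum has the same expansions with $w$ in place of $v$.
Hence $q_2-q_1=O(z^t)$ at $0$ and $q_2+\sigma q_1=O(z^{t-1})$ at $\infty$.
In other words,
\[
q_1=q_-+q_+,\qquad q_2=q_--\sigma q_+,\qquad \deg q_-<t,\qquad z^t\mid q_+.
\]

The polynomial $q_1$ vanishes at the $k$ points $-y_j$.
By Descartes' rule its coefficients have at most $n-1$ sign changes, so those of $q_2$ have at most $n$.
Thus the $x_i$ are the only positive roots of $q_2$, and they are simple.
The numbers $q_1(x_i)=c_ix_i^tP'(x_i)$ all have the same sign.
It follows that the Wronskian $W=q_1q_2'-q_1'q_2$ alternates in sign on the $x_i$.
In the same way, it alternates on the $-y_j$.
This gives $N-2$ distinct nonzero real roots of $W$.

On the other hand, $W=-(1+\sigma)(q_-q_+'-q_-'q_+)$ is $z^{t-1}$ times a polynomial of degree at most $N-2$.
That polynomial therefore has degree exactly $N-2$ and only these simple roots.
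Consequently $\deg q_-=t-1$, $\deg q_+=N-1$, $q_-(0)\neq0$, and $q_+$ vanishes to order exactly $t$ at $0$.
Also $q_-$ and $q_+$ are coprime, since a common root would be a double root of $W$.
We take $\varphi=-q_2/q_1$.
\end{proof}

The components of $\HH\setminus\varphi^{-1}(\RRh)$ are called \defn{cells}.
All critical values of $\varphi$ lie in $\RRh$, so each cell is mapped conformally onto a half-plane.
The inverse branch is algebraic, so the closure of the cell is mapped homeomorphically onto the closed half-plane.
By symmetry there are $N-1$ cells.
We say that a cell \defn{touches} the points of its closure.
A cell touches exactly one preimage of each point of $\RRh$.

\begin{lemma}\label{lem:cells}
Exactly one cell $Q$ touches both $0$ and $\infty$.
It touches one point $x_j$ and one point $-y_l$, and $\varphi(Q)=\HH$.
Every other cell touches exactly one of $0,\infty$ and exactly one root of $P$.
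The index $j$ does not depend on $(x,y)$.
\end{lemma}

\begin{proof}
The point $0$ is touched by $t$ cells and $\infty$ by $N-t$ cells, so some cell touches both.
Each of the $N$ roots of $P$ is touched by exactly one cell, so some cell touches both a positive and a negative root.
In $\HH$, an arc from $0$ to $\infty$ meets every arc from a positive to a negative point.
Hence any cell of the first kind coincides with any cell of the second kind, and there is just one such cell $Q$.
The claim about the other cells follows by counting.
The points $0,x_j,\infty,-y_l$ have images $-1,0,\sigma,\infty$, so $\varphi(Q)=\HH$ by orientation.

The inverse branches of $\varphi$ over $\HH$, together with their boundary values, depend continuously on $\varphi$ among maps of degree $N-1$.
Therefore the set of parameters giving a fixed $j$ is closed.
The set of all ordered parameters is connected, so $j$ is constant.
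\end{proof}

Let $\delta(z,z')=\abs{z-z'}/\abs{z-\bar z'}$ be the pseudo-hyperbolic metric on $\HH$, so that $-\log\delta$ is the Green function.
Put $m'=n-j$.

\begin{lemma}\label{lem:potential}
There is a continuous function $V$ on $\HH\cup\RRh$, vanishing on $\RRh$, such that
\begin{equation}\label{eq:onQ}
\pi m'\leq\Im S-V\leq\pi(m'+1)\qquad\text{on }Q.
\end{equation}
Moreover, there is a probability measure $\hat\mu$ on $\HH\cup\RRh$ such that
\begin{equation}\label{eq:V}
\Bigl|V+\frac{\log\sigma}{\pi}\,\mcP\Bigr|\leq C,\qquad\text{where }\mcP(z)=-\int\log\delta(z,z')\,\hat\mu(dz')\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\colon\HH\to Q$ be the inverse of $\varphi$.
Consider the images under $\psi$ of the geodesics from $-1$ to $\sigma$ and from $0$ to $\infty$.
They cut $\HH$ into four quarters, adjacent to $[0,x_j]$, $[x_j,+\infty]$, $[-\infty,-y_l]$, and $[-y_l,0]$.
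The closure of the $i$-th quarter meets $\partial Q$ in $\psi(I_i)$, where $I_i$ is given below.
Put $\Psi_0(w)=\frac{w}{(w+1)(\sigma-w)}$ and
\[
\begin{array}{ccccc}
\toprule
i&1&2&3&4\\ \midrule
I_i&[-1,0]&[0,\sigma]&[\sigma,+\infty]&[-\infty,-1]\\[3pt]
\Psi_i&\dfrac{w}{w+1}&\dfrac{w}{\sigma-w}&\dfrac1{\sigma-w}&-\dfrac1{w+1}\\[10pt]
\bigl(\log(\Psi_0/\Psi_i)\bigr)'&\dfrac1{\sigma-w}&-\dfrac1{w+1}&\dfrac1{w(w+1)}&-\dfrac{\sigma}{w(w-\sigma)}\\[6pt] \bottomrule
\end{array}
\]
Note that $\Psi_0/\Psi_i$ is finite and positive on $I_i$.

By Lemma~\ref{lem:cells}, each cell in the first quarter touches $0$ and some $x_i$.
So in the closure of this quarter, $\varphi=-1$ only at $0$ and $\varphi=0$ only at the $x_i$.
By Lemma~\ref{lem:phi}, the function $F/\Psi_1(\varphi)$ has no zeros or poles there.
The same holds for $F/\Psi_i(\varphi)$ on the $i$-th closed quarter, and for $F/\Psi_0(\varphi)$ on $\overline Q$.

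Let $\Phi=F/\Psi_0(\varphi)$ on $\overline Q$, and let $\Phi=F/\Psi_i(\varphi)$ on the rest of the $i$-th closed quarter.
Then $\Phi/\abs\Phi$ is continuous on $\HH\cup\RRh$.
It is real on $\RRh$, hence constant there.
Let $V$ be the continuous branch of $\arg(\pm\Phi)$ that vanishes on $\RRh$.
We have $\Psi_0(\HH)\subset\HH$, and $\Im S-V-\arg\Psi_0(\varphi)$ is constant on $Q$.
Just to the right of $x_j$ it equals $\pi(n-j)$.
This proves~\eqref{eq:onQ}.

The function $V$ is harmonic off $\partial Q$.
Near a point of $\psi(I_i)\cap\HH$ it is a harmonic function minus $\mathbf 1_Q\arg(\Psi_0/\Psi_i)(\varphi)$.
Let $\mu$ be the signed measure on $\RR$ whose density is the last row of the table.
Computing the jump of the normal derivative in the coordinate $w$ gives $\Delta V=-\psi_*\mu$ in $\HH$.
Hence
\[
V(z)=-\frac1{2\pi}\int\log\delta(z,\psi(w))\,\mu(dw).
\]
Indeed, the two sides have the same Laplacian and both vanish continuously on $\RRh$.
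For the right side this holds because $\varphi$ is Lipschitz on the sphere, so $\psi_*\abs\mu$ gives mass $O(r)$ to spherical discs of radius $r$.

Write $\mu=\mu_+-\mu_-$, and let $\omega=\frac{\sqrt\sigma\,dw}{\pi(w^2+\sigma)}$ be the harmonic measure from $\ii\sqrt\sigma$.
From the table,
\[
\abs{\mu_\pm}=2\log(1+\sigma^{\mp1}),\qquad\mu_\pm\leq\pi\sigma^{\mp1/2}\omega.
\]
Let $\mu_1$ be the larger of $\mu_+$ and $\mu_-$, normalized to mass $1$.
Then $\mu=\mu_0-2(\log\sigma)\mu_1$, where $\mu_0$ has total mass $0$ and $\abs{d\mu_0/d\omega}\leq C$.
Take $\hat\mu=\psi_*\mu_1$.
It remains to bound the potential of $\mu_0$.

We have $\delta(z,\psi(w))=\abs{B(w)}$ for a univalent function $B$.
Identify $\HH$ with $\DD$ so that $\omega$ becomes normalized arc length.
Since $\mu_0$ has total mass $0$, we may rescale $B$ so that $\max(\abs{B(0)},\abs{B'(0)})=1$.
It is now enough to show $\int\bigl|\log\abs B\bigr|\,d\omega\leq C$, which is a weak form of a theorem of Baernstein~\cite{Bae}.
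Prawitz's theorem gives $\int\abs B^{1/4}d\omega\leq C$, which bounds the positive part of $\log\abs B$.
If $\abs{B(0)}\geq1/8$, then $\int\log\abs B\,d\omega\geq-\log8$.
Otherwise $\abs{B'(0)}=1$, and Koebe's theorems give a zero $\zeta$ of $B$ with $\abs\zeta\leq4\abs{B(0)}$.
Jensen's formula then gives $\int\log\abs B\,d\omega\geq-\log4$.
\end{proof}

\begin{lemma}\label{lem:label}
We have $\abs{m-m'}\leq C$.
\end{lemma}

\begin{proof}
Since $m'$ does not depend on $(x,y)$, we may choose the parameters.
Let one of the $x$'s be $\xi\in[\frac12,2]$, and let one of the $y$'s be $1$.
Let the other $N-2$ parameters be $\varepsilon,\dotsc,\varepsilon^{t-1}$ and $\varepsilon^{-1},\dotsc,\varepsilon^{-(N-t-1)}$, with exactly $m$ of the large ones among the $x$'s.
This is possible because $H_-\leq m<H_+$.

As $\varepsilon\to0$, each minor of $X$ or $Y$ is asymptotic to its diagonal product.
By the rearrangement inequality two configurations dominate, and $\EE s^H\to s^m(1+\xi s)/(1+\xi)$.
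Thus $\sigma_m\to1/\xi$.
For small $\varepsilon$ we can therefore choose $\xi$ with $\sigma_m=1$, and then $\abs V\leq C$ by~\eqref{eq:V}.
On the semicircle $\abs z=\sqrt\varepsilon$ we have $\Im S=\pi(m+1)-\arg z+o(1)$.
The cell $Q$ meets this semicircle, so the claim follows from~\eqref{eq:onQ}.
\end{proof}

\subsection{Concentration for \texorpdfstring{$(GL_n,GL_k)$}{(GL(n),GL(k))} skew Howe duality}\label{sec:GL}

\begin{prop}\label{prop:zeros}
Suppose $h\in\ZZ+\frac12$, and put $L=\log\bigl((400e)^2d\bigr)$.
For $H_-\leq m<H_+$,
\[
\frac{L}{2\pi^2}\min(\log\sigma_m,0)-C\leq m-h\leq\frac{L}{2\pi^2}\max(\log\sigma_m,0)+C.
\]
\end{prop}

\begin{proof}
Let $\varepsilon=1/(100\sqrt d)$.
We begin with two observations.

(a) \emph{An arc in $\HH$ whose ends are at $\delta$-distance $\varepsilon$ contains a point with $\mcP\leq L/2$.}
Pass to the disc, with one end of the arc at $0$.
Let $z_r$ be the first point of modulus $r$ on the arc.
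Then $-\log\delta(z_r,z')\leq\log\bigl(2/\bigl|r-\abs{z'}\bigr|\bigr)$.
The average of the right side over $r\in[0,\varepsilon]$ is at most $\log(4e/\varepsilon)=L/2$.
Now integrate against $\hat\mu$.

(b) \emph{Two points at $\delta$-distance at most $4\varepsilon$ can be joined in $\HH$ by an arc on which $\Im S$ stays within $C$ of the interval between its values at the ends.}
Suppose $n\leq k$; the other case is symmetric.
Write $S=S_1+S_2$ with $S_1=\sum_i\log(z-x_i)$.
The derivative of $S_2$ in the variable $\log z$ is $\sum_j\frac z{z+y_j}-t$, which has positive imaginary part.
As $\log z$ ranges over a convex strip, $S_2$ is univalent on $\HH$.
Use $S_2$ as a coordinate.
By Koebe's theorems, $S_2(\HH)$ contains a disc of some radius $R$ centered at the first point, and the second point is within $18\varepsilon R$ of the center.
Along the straight segment between them, $\Im S_2$ is linear.
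The harmonic function $\Im S_1$ is bounded by $\pi d$ on the disc, so along the segment it differs from a linear function by at most $Cd\varepsilon^2\leq C$.

Now let $\sigma=\sigma_m\geq1$, and take an arc $\gamma$ in $Q$ from $x_j$ to $-y_l$.
By~\eqref{eq:onQ} and~\eqref{eq:V}, we have $\Im S\leq\pi m'+C$ on $\gamma$.
Since $\gamma$ meets the arc $\Gamma$ of Proposition~\ref{prop:mean}, we get $h\leq m'+C$.

For the other direction, call a point of $\gamma$ good if
\begin{equation}\label{eq:good}
\Im S\geq\pi m'-\frac{L}{2\pi}\log\sigma-C
\end{equation}
holds there.
All points near the two ends are good, because $V$ vanishes on $\RRh$.
Cut the remaining part of $\gamma$ into finitely many pieces, each ending when it first reaches distance $\varepsilon$ from its starting point.
By (a), \eqref{eq:onQ}, and~\eqref{eq:V}, each piece contains a good point.
Consecutive good points chosen in this way are at distance at most $4\varepsilon$, and we join them using (b).
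The result is a path from $x_j$ to $-y_l$ on which~\eqref{eq:good} holds with a larger $C$.
It meets $\Gamma$, so $h\geq m'-\frac L{2\pi^2}\log\sigma-C$.

For $\sigma\leq1$ the same argument applies with the inequalities reversed.
Lemma~\ref{lem:label} completes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:subgauss} in type $A$]
The cases $t=0$ and $t=N$ are trivial.
Exchanging $(x,A)$ with $(y,A^c)$ changes the sign of $H-h$, so we may assume $\theta\geq0$.

Suppose first that $h\in\ZZ+\frac12$.
Define
\[
E(s)=H_-+\#\{m\mid\log\sigma_m\leq s\}-h-\frac{sL}{2\pi^2}.
\]
By Proposition~\ref{prop:zeros}, we have $E(s)\leq C$ for $s\geq0$ and $E(s)\geq-C$ for $s\leq0$.
Let $p(s)=\frac14\cosh^{-2}(s/2)$ be the logistic density.
Differentiating~\eqref{eq:bernoulli} gives
\begin{equation}\label{eq:logistic}
\frac{d}{d\theta}\log\EE e^{\theta(H-h)}-\frac{\theta L}{2\pi^2}=\int E(s)p(s-\theta)\,ds.
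\end{equation}
At $\theta=0$ this says $\int Ep=\EE H-h$, which is at most $1/4$ by Proposition~\ref{prop:mean}.
Put $\kappa=p(-\theta)/p(0)\leq1$.
Since $p$ is log-concave, $p(s-\theta)-\kappa p(s)$ has the sign of $s$.
Its integral against $E$ is therefore at most $2C$.
So~\eqref{eq:logistic} is at most $2C+1/4$, and integrating in $\theta$ gives~\eqref{eq:subgauss}.

Now let $h$ be arbitrary.
If $h\geq H_+-1$, there is nothing to prove.
Otherwise replace $x$ by $\xi x$ with $\xi\geq1$.
This tilts the measure by $\xi^{\abs\lambda}$, so by the FKG inequality it does not decrease $\EE e^{\theta H}$.
As $\xi\to\infty$, the function $U_\nu$ tends to that of $\sum_j\delta_{-y_j}$, whose saddle points are positive.
By Lemma~\ref{lem:saddle}(1), $\rho\to0$ on $(0,k)$.
As $\int\rho=n$, it follows that $h(t)\to H_+$.
By continuity, some $\xi\geq1$ moves $h(t)$ to the smallest half-integer that is at least $h$.
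This increases it by less than $1$, and the first case applies.
\end{proof}

\subsection{Concentration for the orthogonal and symplectic pairs}\label{sec:BCD}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any of the types $B,B',C,D$, Lemmas~\ref{lem:coupling} and~\ref{lem:fold} give
\[
\EE e^{\theta H(t)}\leq e^{3\abs\theta}\,\EE e^{\theta\widehat H(N+t)}.
\]
By~\eqref{eq:nu}, the inequality~\eqref{eq:subgauss} for the doubled system gives~\eqref{eq:subgauss} for these types.

It remains to prove~\eqref{eq:tail}, in all types.
Suppose $n\leq k$.
We can choose at most $d+2$ integers, including $0$ and $N$, such that $h$ drops by at most $2$ between consecutive ones.
Since $H$ and $h$ are monotone, $\Abs{H-h}_\infty$ exceeds the maximum of $\abs{H-h}$ over these integers by at most $2$.
If $k<n$, we argue in the same way with $N-t-H(t)$ and $N-t-h(t)$.
Taking $\theta=\pm2\pi$ in~\eqref{eq:subgauss} gives $\EE e^{2\pi\Abs{H-h}_\infty}\leq Cd^2$.
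Markov's inequality finishes the proof.
\end{proof}

\section{Optimality of the rate}\label{sec:lower}

We now prove the lower bound in~\eqref{eq:sharp}.
By Lemma~\ref{lem:coupling} it suffices to treat types $A$ and $B$.
Throughout this section we assume the hypotheses of Theorem~\ref{thm:sharp}, $n$ is large, and constants may depend on the sequence of parameters.

\subsection{The kernel in the bulk}

The next proposition is a saddle point computation in the manner of~\cite{Ok,BNNS}.
We need it with an error term that is uniform at macroscopic distances.

\begin{prop}\label{prop:kernel}
In types $A$ and $B$ there are $\delta_0>0$, points $t_0=t_0(n)\in[2\delta_0n,N-2\delta_0n]$, and positive numbers $e_a$ with the following properties.
On the window $\abs{a-t_0}\leq\delta_0n$ we have $\delta_0\leq\rho\leq1-\delta_0$ and $\rho^{(j)}=O(n^{-j})$ for every $j$.
For integers $a$ and $b$ in this window,
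\begin{equation}\label{eq:sine}
\frac{e_a}{e_b}K(a,b)=\frac{\sin\bigl(\pi\int_b^a\rho\bigr)}{\pi(a-b)}+O(1/n),
\end{equation}
where the main term is read as $\rho(a)$ if $a=b$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:saddle}, the function $\rho_{\nu_\infty}$ is continuous and its mean lies in $(0,1)$.
So $z_{\nu_\infty}\in\HH$ on some interval.
In type $B$, by symmetry, we can take this interval to the right of the midpoint.
Thus $z_a=z_\nu(a)$ stays in a compact subset of $\HH$ for $a$ in a window of length proportional to $n$.

Consider first type $A$.
Put $F_a=P(z_a)z_a^{-a}$ and $e_a=\abs{F_a}$, so that $F_a=e_ae^{\ii\pi h(a)}$ by~\eqref{eq:h}.
On the circles $\abs z=\abs{z_a}=r$, the second derivative of $\log\abs P$ in $\cos\phi$ is
\begin{equation}\label{eq:concave}
-\sum_u\frac{2r^2u^2}{\abs{z-u}^4}\leq-n/C,
\end{equation}
where $u$ runs over the roots of $P$.
Hence $\kappa_a^2=z_aT'(z_a)$ has real part and modulus of order $n$; we take $\Re\kappa_a>0$.
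Since $\frac{d}{da}\log z_a=\kappa_a^{-2}$, the $j$-th derivative of $\log z_a$ is $O(n^{-j})$.
This gives the claims about $\rho$.

Formula~\eqref{eq:kernel} makes sense for real $a$, and it can be written as
\[
K(a,b)=\frac1{(2\pi\ii)^2}\oint\oint\frac{P(z)\,w^a}{P(w)\,z^{b+1}}\,\frac{dz\,dw}{z-w}.
\]
The $w$-contour encloses only the positive roots, and the $z$-contour encloses it and $0$.
Rescale $z$ and $w$ by a common factor and differentiate in this factor.
Using $\frac{T(z)-T(w)}{z-w}=-\sum_u\frac{u}{(z-u)(w-u)}$, we obtain $(a-b)K(a,b)=\sum_uI_u(b)J_u(a)$, where
\[
I_u(b)=\frac1{2\pi\ii}\oint\frac{P(z)\,dz}{(z-u)z^{b+1}},\qquad J_u(a)=\frac1{2\pi\ii}\oint\frac{u\,w^a\,dw}{(w-u)P(w)}.
\]

For $I_u$ we integrate over $\abs z=\abs{z_b}$.
The bound~\eqref{eq:concave} still holds with one root omitted, so the part of the circle away from $z_b$ and $\bar z_b$ is exponentially small, uniformly in $u$.
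For $J_u$ we integrate over the curve $\{re^{\ii\phi(r)}\mid r>0\}$ and its conjugate.
On this curve $\log\abs{P(w)w^{-a}}$ is convex in $\log r$, with its minimum at $z_a$ and second derivative of order $n$ near there.
Since $\abs P$ is maximal on its circle at $w$, Bernstein's inequality gives $\abs{w-u}\geq\abs w/(eN)$.
The function $\phi(r)$ takes almost every value at most $2N$ times, since each such $r$ solves a polynomial equation of degree less than $2N$.
So its total variation is $O(n)$.
Hence the part of the curve away from $z_a$ and $\bar z_a$ is exponentially small as well.
Laplace's method gives, uniformly in $u$,
\begin{align*}
I_u(b)&=2\Re\frac{F_b}{\sqrt{2\pi}\,\kappa_b(z_b-u)}+O(e_bn^{-3/2}),\\
J_u(a)&=-2\Re\frac{u\,z_a}{\ii\sqrt{2\pi}\,F_a\kappa_a(z_a-u)}+O(e_a^{-1}n^{-3/2}).
\end{align*}

We multiply these and sum over $u$, using $T(z_a)=T(\bar z_a)=a$.
For $a\neq b$, the terms pairing $z_a$ with $\bar z_b$ contribute $O(e_b/(ne_a))$ to $K(a,b)$, and we get
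\[
K(a,b)=2\Re\frac{F_b\,z_a}{2\pi\ii F_a\,\kappa_a\kappa_b(z_a-z_b)}+O\Bigl(\frac{e_b}{ne_a}\Bigr).
\]
Since $\frac{z_a}{\kappa_a\kappa_b(z_a-z_b)}=\frac1{a-b}+O(1/n)$, this is~\eqref{eq:sine}.
For the diagonal, differentiate $(a-b)K(a,b)$ in $a$ at $a=b$.
This inserts a factor $\log w$ in $J_u$, and the same computation gives $K(b,b)=2\Re\frac{\log z_b}{2\pi\ii}+O(1/n)=\rho(b)+O(1/n)$.

In type $B$ we apply the above to the doubled system and use Lemma~\ref{lem:fold}.
The estimates for $I_u$ and $J_u$ also hold in the mirror image of the window.
As $N+a$ and $N-1-b$ are at distance of order $n$, they give $\widehat K(N+a,N-1-b)=O\bigl(e_{N-1-b}/(ne_{N+a})\bigr)$.
By symmetry $e_{N-1-b}=e_{N+1+b}=O(e_{N+b})$, so this term is absorbed in the error.
\end{proof}

\subsection{Mesoscopic linear statistics}

Put $\vartheta(a)=\frac\pi n\int_{t_0}^a\rho$ and fix $0<\varepsilon<1/4$.
We consider smooth real functions $G$, depending on $n$, such that
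\begin{equation}\label{eq:test}
\operatorname{supp}G\subset[-C_0n^{-\varepsilon},C_0n^{-\varepsilon}],\qquad\int\abs{G'}\leq C_0,\qquad\Abs{G^{(j)}}_\infty\leq C_jn^{(1-\varepsilon)j}\quad(j\geq1).
\end{equation}
Let $\widehat G_j$ be the Fourier coefficients of $G$ on $[-\pi,\pi]$.
Put $g=G\circ\vartheta$ and
\[
\mcL(G)=\sum_{a\in A}g(a)-\frac n\pi\int G,\qquad\Abs G^2=\sum_{j\in\ZZ}\abs j\,\abs{\widehat G_j}^2.
\]
By~\eqref{eq:test}, both $\Abs G^2$ and $\sum_j\abs{\widehat G_j}$ are $O(\log n)$.
Summation by parts gives
\begin{equation}\label{eq:parts}
\mcL(G)=\sum_t\bigl(g(t)-g(t-1)\bigr)\bigl(H(t)-h(t)\bigr)+O(1).
\end{equation}

\begin{prop}\label{prop:szego}
Uniformly over $G$ satisfying~\eqref{eq:test} with fixed constants,
\[
\EE e^{\mcL(G)}=\exp\Bigl(\frac12\Abs G^2+o(1)\Bigr).
\]
\end{prop}

\begin{proof}
Let $R(\theta)=\log\EE e^{\theta\mcL(G)}-\frac{\theta^2}2\Abs G^2$.
We first show that $R(\theta)=O(n^{-\varepsilon})$ for complex $\abs\theta\leq c_0/\log n$, where $c_0>0$ is small.

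Let $K_0$ be the left side of~\eqref{eq:sine}, and put
\[
K_1(a,b)=\frac{\sqrt{\vartheta'(a)\vartheta'(b)}}{2\pi}\sum_{\abs j\leq n}e^{\ii j(\vartheta(a)-\vartheta(b))},\qquad D=\diag(e^{\theta g}-1).
\]
We regard these as matrices on the $O(n^{1-\varepsilon})$ sites where $g\neq0$.
By Proposition~\ref{prop:kernel}, the entries of $K_0-K_1$ are $O(1/n)$, and the absolute row sums of $K_0$ and $K_1$ are $O(\log n)$.
For small $c_0$, the absolute row sums of $DK_0$ and $DK_1$ are thus at most $1/2$.
Hence $\abs{\tr(DK_0)^j-\tr(DK_1)^j}\leq Cj2^{-j}n^{-\varepsilon}$, and
\[
\log\det(1+DK_0)=\log\det(1+DK_1)+O(n^{-\varepsilon}).
\]

The last determinant equals the determinant of size $2n+1$ with entries
\[
\delta_{jl}+\frac1{2\pi}\sum_a\bigl(e^{\theta g(a)}-1\bigr)\vartheta'(a)e^{-\ii(j-l)\vartheta(a)},\qquad\abs j,\abs l\leq n.
\]
The derivative of the phase is at most $2\pi(1-\delta_0)$ in absolute value, and the amplitude is smooth on the scale $n^\varepsilon$.
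By Poisson summation and repeated integration by parts, we may replace the sum by an integral with error $O(n^{-10})$.
This gives the Toeplitz matrix with symbol $e^{\theta G}$, which is within $1/2$ of the identity in operator norm.
So the replacement changes the logarithm of the determinant by $O(n^{-7})$.

By the Geronimo--Case--Borodin--Okounkov formula~\cite{GC,BO}, the Toeplitz determinant is
\[
\exp\Bigl((2n+1)\theta\widehat G_0+\frac{\theta^2}2\Abs G^2\Bigr)\det(1-\mathsf H_1\mathsf H_2).
\]
Here $\mathsf H_1$ and $\mathsf H_2$ are Hankel matrices formed from the Fourier coefficients of $e^{\pm\theta(G_--G_+)}$ with indices exceeding $2n+1$ in absolute value, and $G_\pm$ are the positive and negative frequency parts of $G$.
We have $\Abs{\theta G_\pm}_\infty\leq1$, and the $j$-th derivatives of $\theta G_\pm$ are $O(n^{(1-\varepsilon)j})$.
So $\mathsf H_1$ and $\mathsf H_2$ have Hilbert--Schmidt norm $O(n^{-10})$.
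Since $(2n+1)\widehat G_0=\frac n\pi\int G+O(n^{-\varepsilon})$, the claim follows from~\eqref{eq:gen}.

We now pass to $\theta=1$.
By Lemma~\ref{lem:LY}, the function $R$ is analytic in the rectangle $\abs{\Re\theta}<2$, $\abs{\Im\theta}<\pi/C_0$.
There $\Re R\leq C\log n$, by~\eqref{eq:parts}, Jensen's inequality, and~\eqref{eq:subgauss}.
Map the rectangle conformally onto $\DD$, fixing $0$.
Since $R(0)=0$, the Borel--Carath\'eodory inequality gives $\abs R\leq C\log n$ on a fixed smaller disc that contains the image of $1$ in its interior.
On a disc of radius of order $1/\log n$ we have $\abs R\leq Cn^{-\varepsilon}$.
Hadamard's three circles theorem gives $\abs{R(1)}\leq Cn^{-1/(C\log\log n)}\log n$, which tends to $0$.
\end{proof}

\subsection{The maximum}

We use the truncated second moment method~\cite{Ber}, dropping the coarsest scale as in~\cite{Kis,ABB}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
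Only the lower bound remains.
Fix an integer $J\geq3$.
Put $\Lambda=(1-2\varepsilon)J^{-1}\log n$ and $\ell_j=n^{-\varepsilon}e^{-j\Lambda}$ for $0\leq j\leq J$.
Let $\mathcal A=\ell_J\ZZ\cap[0,\ell_0]$.
Fix a smooth probability density $\eta$ supported in $[-1,1]$.
For $\alpha\in\mathcal A$ let $\eta_{j,\alpha}(s)=\ell_j^{-1}\eta((s-\alpha)/\ell_j)$.
For $j\geq1$, let $G_{j,\alpha}$ be the compactly supported primitive of $\eta_{j,\alpha}-\eta_{j-1,\alpha}$, and put $\xi_j(\alpha)=\sqrt2\,\pi\mcL(G_{j,\alpha})$.

Bounded linear combinations of boundedly many $G_{j,\alpha}$ satisfy~\eqref{eq:test}.
By Proposition~\ref{prop:szego}, the joint exponential moments of the $\xi_j(\alpha)$ are those of a centered Gaussian family, up to a factor $1+o(1)$.
The covariance comes from the identity
\[
2\pi^2\Abs G^2=-\iint G'(s)G'(s')\log\abs{e^{\ii s}-e^{\ii s'}}\,ds\,ds'.
\]
Let $\Delta=\abs{\alpha-\alpha'}$.
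The average of $\log\abs{e^{\ii s}-e^{\ii s'}}$ against $\eta_{i,\alpha}(s)\eta_{j,\alpha'}(s')$ is $\log\max(\ell_i,\ell_j,\Delta)+O(1)$.
So the Gaussian covariance of $\xi_i(\alpha)$ and $\xi_j(\alpha')$ is
\begin{equation}\label{eq:cov}
\delta_{ij}\log\frac{\max(\ell_{j-1},\Delta)}{\max(\ell_j,\Delta)}+O(1).
\end{equation}
If $i,j\geq2$ and $\Delta\geq4\ell_1$, then the logarithm varies by $O(\ell_1/\Delta)$ on the supports, and the covariance is $O(\ell_1/\Delta)$.

Fix $\gamma,\kappa>0$ with $\gamma^2/2+\gamma\kappa<1$.
Let $W(\alpha)$ be $\exp\bigl(\gamma\sum_{j=2}^J\xi_j(\alpha)\bigr)$ divided by its expectation.
Let $E(\alpha)$ be the event that $\abs{\xi_j(\alpha)-\gamma\Lambda}\leq\kappa\Lambda$ for all $2\leq j\leq J$.
Put
\[
\Xi=\frac1{\abs{\mathcal A}}\sum_{\alpha\in\mathcal A}W(\alpha)\mathbf 1_{E(\alpha)}.
\]
By~\eqref{eq:cov} and the exponential Chebyshev inequality, $\EE[W(\alpha)\mathbf 1_{E(\alpha)^c}]\leq Ce^{-\kappa^2\Lambda/2}$.
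Thus $\EE\Xi\to1$.

To bound $\EE\Xi^2$, we split the pairs $(\alpha,\alpha')$ into three classes.
\begin{itemize}
\item If $\Delta>\ell_1e^{\Lambda/2}$, then $\EE[W(\alpha)W(\alpha')]=1+o(1)$.
\item If $\ell_1<\Delta\leq\ell_1e^{\Lambda/2}$, then this expectation is $O(1)$. Such pairs form a fraction $O(e^{-\Lambda/2})$ of all pairs.
\item Let $\ell_i<\Delta\leq\ell_{i-1}$ with $2\leq i\leq J$, where for $i=J$ we include all $\Delta\leq\ell_J$.
On $E(\alpha')$ we bound $\xi_j(\alpha')$ by $(\gamma+\kappa)\Lambda$ for $2\leq j\leq i$.
Then~\eqref{eq:cov} gives
\[
\EE\bigl[W(\alpha)W(\alpha')\mathbf 1_{E(\alpha')}\bigr]\leq Ce^{(i-1)(\gamma^2/2+\gamma\kappa)\Lambda}.
\]
Such pairs form a fraction $O(e^{-(i-1)\Lambda})$, so they contribute $o(1)$.
\end{itemize}
Hence $\EE\Xi^2\leq1+o(1)$, and $\PP(\Xi>0)\to1$.
So with probability tending to $1$, some $\alpha\in\mathcal A$ satisfies
\begin{equation}\label{eq:high}
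\sum_{j=2}^J\xi_j(\alpha)\geq(\gamma-\kappa)(J-1)\Lambda.
\end{equation}

Let $\overline H_j(\alpha)$ be the average of $H(t)-h(t)$ with the weights $\int_{\vartheta(t-1)}^{\vartheta(t)}\eta_{j,\alpha}$.
By~\eqref{eq:parts}, the left side of~\eqref{eq:high} is $\sqrt2\,\pi\bigl(\overline H_J(\alpha)-\overline H_1(\alpha)\bigr)+O(1)$.
For $j=1$ the weights are $O(1/(n\ell_1))$, and they are supported on $O(n\ell_0)$ sites that do not depend on $\alpha$.
With $\theta=J^{-1/2}$, Jensen's inequality and~\eqref{eq:subgauss} give
\[
\EE\max_\alpha e^{\theta\abs{\overline H_1(\alpha)}}\leq Ce^{\Lambda}n^{\theta^2/4\pi^2}\leq Cn^{2/J}.
\]
Thus $\max_\alpha\abs{\overline H_1(\alpha)}\leq3J^{-1/2}\log n$ with probability tending to $1$.
Since $\overline H_J(\alpha)\leq\Abs{H-h}_\infty$, we conclude that with probability tending to $1$,
\[
\frac{\Abs{H-h}_\infty}{\log n}\geq\frac{(\gamma-\kappa)(1-2\varepsilon)(1-1/J)}{\sqrt2\,\pi}-\frac3{\sqrt J}-o(1).
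\]
Letting $\gamma\to\sqrt2$, $\kappa\to0$, $\varepsilon\to0$, and $J\to\infty$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:sharp} determines only the leading order of the maximal deviation.
The conjecture of Fyodorov, Hiary, and Keating~\cite{FHK} for random unitary matrices suggests the next term.

\begin{problem}
Under the hypotheses of Theorem~\ref{thm:sharp}, decide whether $\Abs{H-h}_\infty-\frac1\pi\log n+\frac3{4\pi}\log\log n$ is tight.
\end{problem}

The lower bound needs some hypothesis.
If the parameters are separated widely enough, the diagram is deterministic with high probability, and~\eqref{eq:subgauss} then gives $\Abs{H-h}_\infty=O(1)$.
We have not treated the intermediate regimes, or the lower bound when $k/n\to\infty$.

\begin{problem}
For arbitrary $n,k,x,y$, express $\Abs{H-h}_\infty$ in terms of $\nu$ up to an error $o(\log d)$.
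\end{problem}

\end{document}
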